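# On Decidable and Undecidable Cases of Functional Reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional reachability asks whether some context can drive a given higher-order program to a given program point. Ong and Tzevelekos showed that it is undecidable for PCF over the Booleans, even if recursion is replaced by a constant for divergence. We settle the remaining case: for programs without recursion or divergence, the problem is decidable at all types. We then replace reachability by an arbitrary regular property $L$ of the sequence of visited points, and classify all the resulting problems. The problem for $L$ is decidable exactly when $uw\in L$ implies, for every word $v$, that $uv^nw\in L$ for some $n\ge 1$. In the decidable cases, a finite set of contexts that suffices for all programs of a given type can be computed.

## 1 Introduction

For closed higher-order programs over finite data, it is decidable whether a program point is reached [12]. A library function, however, is run by a client that is not known in advance. The question is then whether *some* client reaches the point. Ong and Tzevelekos [13] studied this question under the name of functional reachability.

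The difficulty is that a purely functional client cannot behave arbitrarily. Consider the following program, where $\alpha$ marks a point:

$$\lambda F.\ \mathtt{if}\ F(\lambda x.x)\ \mathtt{then}\ \big(\mathtt{if}\ F(\lambda x.\mathtt{not}(\mathtt{not}\,x))\ \mathtt{then}\ \mathtt{tt}\ \mathtt{else}\ (\alpha;\mathtt{tt})\big)\ \mathtt{else}\ \mathtt{tt}.$$

A client with state reaches $\alpha$ by answering the two calls differently, whereas a functional client cannot. Functional reachability is therefore a question about definability, and such questions are usually undecidable at higher types [9, 10].

Indeed, Ong and Tzevelekos derived two negative results from Loader's theorem [9]. It is undecidable whether a client can reach a point in a program that may diverge. It is also undecidable whether a client can obtain a given result from a program that may raise an error. Both reductions use an event that the client must avoid. They leave unsettled the reachability problem for programs that cannot diverge, and we know of no later solution.

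This paper makes the following contributions.

- We show that functional reachability is decidable, at all types, for finitary PCF without recursion and divergence. The result extends to recursive programs that terminate on all clients.
- We determine, for every regular property of execution traces, whether the existence of a client achieving it is decidable. The decidable properties include visiting several points in a given order, and visiting a point an odd number of times.
- The decision procedure comes from a general theorem on definability in finite models. One consequence is that $\lambda$-definability becomes decidable once the constants can express a Mal'cev operation, such as $xy^{-1}z$ in a finite group.

Section 2 defines the problems and states the classification. Sections 3 and 4 prove its negative and positive halves. Section 5 compares the results with earlier work, and Section 6 concludes. One combinatorial lemma is proved in the appendix.

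## 2 Preliminaries

### 2.1 Finitary PCF with Program Points

Fix a finite set $\Lambda$ of *labels*, ranged over by $\ell$ and $\alpha$. Types and terms are given by

$$\sigma::=o\mid\sigma\to\sigma,$$

$$M::=x\mid\lambda x^\sigma.M\mid M\,M\mid\mathtt{tt}\mid\mathtt{ff}\mid\mathtt{if}\ M\ \mathtt{then}\ M\ \mathtt{else}\ M\mid \ell;M.$$

Terms are simply typed. Conditionals and labelled terms have type $o$, as do their immediate subterms. A point of higher type is labelled after $\eta$-expansion. For $\sigma=\sigma_1\to\dots\to\sigma_n\to o$ we write $\mathrm{args}(\sigma)=(\sigma_1,\dots,\sigma_n)$. For a word $u=\ell_1\cdots\ell_k$ we write $u;M$ for $\ell_1;\cdots;\ell_k;M$. We put $\mathbb B=\{\mathtt{tt},\mathtt{ff}\}$.

Evaluation is call-by-name, with evaluation contexts $E::=[\,]\mid E\,M\mid\mathtt{if}\ E\ \mathtt{then}\ M\ \mathtt{else}\ M$ and the rules

$$
\begin{aligned}
E[(\lambda x.M)N]&\longrightarrow E[M[N/x]], &
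E[\mathtt{if}\ \mathtt{tt}\ \mathtt{then}\ M\ \mathtt{else}\ N]&\longrightarrow E[M],\\
E[\ell;M]&\stackrel{\ell}{\longrightarrow}E[M], &
E[\mathtt{if}\ \mathtt{ff}\ \mathtt{then}\ M\ \mathtt{else}\ N]&\longrightarrow E[N].
\end{aligned}
$$

By normalization, every closed term $P$ of type $o$ evaluates to a Boolean $\mathrm{val}(P)$. The labels emitted on the way form its *trace* $\mathrm{tr}(P)\in\Lambda^*$.

A *program* is a closed term. A *client* is a closed term without labels.

**Definition 2.1 (trace reachability).** Let $L\subseteq\Lambda^*$. The problem $\mathrm{Reach}(L)$ asks, given a program $M:\sigma_1\to\dots\to\sigma_n\to o$, whether there are clients $N_i:\sigma_i$ with $\mathrm{tr}(M\,N_1\cdots N_n)\in L$. *Functional reachability* of $\alpha$ is the case $L=\Lambda^*\alpha\Lambda^*$.

**Remark 2.1.** This formulation covers open terms and arbitrary label-free contexts. If $M$ has free variables $\vec x$, put $\widehat M=\lambda c.\,c\,(\lambda\vec x.M)$. A closed term $C[M]$ of type $o$ is $\beta$-equal to $\widehat M\,(\lambda m.C[m\,\vec x])$. Conversely, $\widehat M\,N$ is $\beta$-equal to $C[M]$ for $C=N(\lambda\vec x.[\,])$. Closed $\beta$-equal terms of type $o$ have the same trace, by Lemma 4.7 below with $H=\Lambda^*$ ordered by equality.

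### 2.2 Open Languages

**Definition 2.2.** A language $L\subseteq\Lambda^*$ is *open* if, for all words $u,v,w$ with $uw\in L$, there is $n\ge1$ with $uv^nw\in L$.

Every language closed under inserting letters is open. So is every language recognized by a finite group. The language "$\alpha$ occurs and $\beta$ does not" is not open.

For regular languages, the definition is equivalent to openness in the profinite group topology [14, 17]. This explains the name, but we do not use the equivalence.

**Theorem 2.1.** *For a regular language $L$, the problem $\mathrm{Reach}(L)$ is decidable if and only if $L$ is open.*

## 3 Undecidable Properties

An *$\Omega$-term* is a label-free term that may contain an additional constant $\Omega:o$. An evaluation that reaches $E[\Omega]$ yields no value. We use Loader's theorem in the following form, which also underlies the negative results of [13].

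**Theorem 3.1 (Loader [9]).** *It is undecidable whether a finite system of equations $X\,\vec a_i=b_i$ has a solution. Here the $\vec a_i$ are tuples of closed $\Omega$-terms, $b_i\in\mathbb B$, and a solution is a closed $\Omega$-term $N$ such that each $N\,\vec a_i$ evaluates to $b_i$.*

**Theorem 3.2.** *If $L$ is not open, then $\mathrm{Reach}(L)$ is undecidable.*

*Proof.* Fix $u,v,w$ such that $uw\in L$ and $uv^nw\notin L$ for all $n\ge1$.

Given a system of equations, build a closed $\Omega$-term $M$ that tests them one after another, so that $M\,N$ evaluates to $\mathtt{tt}$ exactly when $N$ is a solution. Such an evaluation never reaches $\Omega$. Replacing $\Omega$ by $\mathtt{tt}$ in a solution therefore gives another solution. Hence the system is solvable if and only if some client solves it.

Let $M^v$ be $M$ with every $\Omega$ replaced by $v;\mathtt{tt}$, and put

$$M'=\lambda z.\ u;\ \mathtt{if}\ M^v z\ \mathtt{then}\ (w;\mathtt{tt})\ \mathtt{else}\ (vw;\mathtt{tt}).$$

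For a client $N$, the evaluation of $M^vN$ follows that of $M\,N$ until the latter reaches $\Omega$, at which point it emits $v$. Thus $\mathrm{tr}(M'N)=uv^nw$ for some $n\geq 0$, and $n=0$ exactly when $M\,N$ evaluates to $\mathtt{tt}$. So $M'$ is a positive instance of $\mathrm{Reach}(L)$ if and only if the system is solvable. ∎

## 4 Decidable Properties

This section proves the following theorem, which completes the proof of Theorem 2.1.

**Theorem 4.1.** *Given a finite automaton for an open language $L$ and a type $\sigma$, one can compute a finite set $\mathcal N_\sigma$ of clients of type $\sigma$. These sets have the following property. If a program $M:\sigma_1\to\dots\to\sigma_n\to o$ has a trace in $L$ on some tuple of clients, then it has one on a tuple from $\mathcal N_{\sigma_1}\times\dots\times\mathcal N_{\sigma_n}$.*

### 4.1 Overview

We interpret terms in a finite ordered model, in which a larger denotation is at least as useful for achieving $L$. The task is to find finitely many clients whose denotations dominate those of all clients. Such clients exist because the model is finite, and enumeration eventually produces them. The difficulty is to recognize when the enumeration is complete. The argument has three steps.

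1. A client may evaluate an argument as often as it likes. When $L$ is open, a suitable number of extra evaluations does no harm. This gives a definable operation $t$ with $t(x,y,y)\ge x$ and $t(y,y,x)\ge x$.
2. The subterms of a client can have arbitrarily many free variables. Using $t$, we show that there is a number $K$ with the following property. A function is dominated by a definable one as soon as this holds whenever its variables are identified down to at most $K$.
3. The dominated functions of at most $K$ variables then form a finite, checkable certificate that the enumeration is complete. We need not know $K$ in advance, since we can search for the certificate.

Section 4.2 carries out the last two steps for an arbitrary finite ordered algebra. Section 4.3 applies the result to traces.

### 4.2 Finite Covers in Ordered Algebras

An *ordered algebra* $\mathbb A$ is a nonempty poset $A$ with finitely many monotone operations $\mathit{op}:A^k\to A$, where $k\ge0$. An *$\mathbb A$-term* is a simply typed $\lambda$-term with a first-order constant for each operation.

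Put $D_o=A$, and let $D_{\sigma\to\tau}$ be the set of monotone maps from $D_\sigma$ to $D_\tau$, ordered pointwise. Terms have their usual denotations $[\![M]\!]$, which are invariant under $\beta\eta$-conversion and monotone in the free variables. When $\mathrm{args}(\sigma)=(\sigma_1,\dots,\sigma_n)$, we identify $D_\sigma$ with the set of monotone maps $\prod_iD_{\sigma_i}\to A$.

A *lax Mal'cev term* is a closed $\mathbb A$-term of type $o\to o\to o\to o$ whose denotation $t$ satisfies

$$t(x,y,y)\ge x\quad\text{and}\quad t(y,y,x)\ge x\qquad\text{for all }x,y\in A.$$

A *cover* of a type $\sigma$ is a finite set $\mathcal N$ of closed $\mathbb A$-terms of type $\sigma$ such that every closed $\mathbb A$-term $N:\sigma$ satisfies $[\![N]\!]\le[\![N']\!]$ for some $N'\in\mathcal N$.

**Theorem 4.2.** *Given a finite ordered algebra that has a lax Mal'cev term, and a type $\sigma$, one can compute a cover of $\sigma$.*

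Fix such an algebra and a type $\sigma$. Define

$$m(x,y,z)=\begin{cases}x&\text{if }y=z,\\ z&\text{if }x=y,\\ t(x,y,z)&\text{otherwise.}\end{cases}$$

The first two clauses agree when both apply. The operation $m$ need not be monotone or definable, but it satisfies

$$m(x,y,y)=x=m(y,y,x),\qquad m(x,y,z)\le t(x,y,z).\tag{1}$$

**Environments and normal forms.** Let $\mathcal T$ be the least set of types that contains $\sigma$ and, with each type $\tau$, contains the entries of $\mathrm{args}(\tau)$. It is finite.

A *type environment* is a sequence $\Delta=(\tau_1,\dots,\tau_n)$ over $\mathcal T$, declaring variables $x_i:\tau_i$. We put $|\Delta|=n$ and $\mathrm{Env}(\Delta)=\prod_iD_{\tau_i}$.

Every $\mathbb A$-term of type $o$ over $\Delta$ has an $\eta$-long $\beta$-normal form, which we simply call a *normal form*. It has one of the shapes

$$\mathit{op}\ B_1\cdots B_k\qquad\text{or}\qquad x_i\,(\lambda\vec y_1.B_1)\cdots(\lambda\vec y_k.B_k).\tag{2}$$

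In the first shape, each $B_j$ is a normal form over $\Delta$. In the second, $\mathrm{args}(\tau_i)=(\sigma_1,\dots,\sigma_k)$, and $B_j$ is a normal form over the concatenation $\Delta\cdot\mathrm{args}(\sigma_j)$, which is again a sequence over $\mathcal T$.

For monotone functions $g_j:\mathrm{Env}(\Delta\cdot\mathrm{args}(\sigma_j))\to A$, define

$$\mathrm{app}_i(g_1,\dots,g_k)(\rho)=\rho_i\big(g_1(\rho,-),\dots,g_k(\rho,-)\big)\qquad(\rho\in\mathrm{Env}(\Delta)).$$

The second term in (2) denotes $\mathrm{app}_i([\![B_1]\!],\dots,[\![B_k]\!])$.

**Renamings and families.** A *renaming* $\pi:\Delta\to\Delta'$ is a type-preserving map from the positions of $\Delta$ to those of $\Delta'$. It need not be injective or surjective. For $f:\mathrm{Env}(\Delta)\to A$, define $f^\pi:\mathrm{Env}(\Delta')\to A$ by $f^\pi(\rho)=f(\rho\circ\pi)$. Then $(f^\pi)^{\pi'}=f^{\pi'\circ\pi}$. Renaming the free variables of a normal form $B$ gives a normal form $B^\pi$ of the same size, and $[\![B^\pi]\!]=[\![B]\!]^\pi$.

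A *family* $C$ assigns to each $\Delta$ a set $C_\Delta$ of functions $\mathrm{Env}(\Delta)\to A$, not necessarily monotone. It is *closed* if it is closed under renamings and under pointwise application of $m$.

A *$K$-table* $X$ assigns such a set $X_\Delta$ only to those $\Delta$ with $|\Delta|\le K$. It is a finite object. We write $C|_K$ for the $K$-table obtained by restricting a family $C$. Conversely, a $K$-table $X$ determines a family $\overline X$ by

$$\overline X_\Delta=\{f\mid f^\pi\in X_{\Delta'}\text{ for every renaming }\pi:\Delta\to\Delta'\text{ with }|\Delta'|\le K\}.$$

Each set $\overline X_\Delta$ is computable from $X$. Taking the identity renaming shows that $\overline X_\Delta\subseteq X_\Delta$ when $|\Delta|\le K$.

The next lemma is a many-sorted form of a theorem of Aichinger and Mayr [1], which builds on [2]. We include its proof in Appendix A.

**Lemma 4.3.** *If $C$ is a closed family, then $\overline{C|_K}=C$ for all sufficiently large $K$.*

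**Definition 4.1 (certificate).** A $K$-table $X$ is a *certificate* if the following conditions hold for every $\Delta=(\tau_1,\dots,\tau_n)$ with $n\le K$.

- **(C1)** $X_\Delta$ is closed under pointwise application of the operations of $\mathbb A$.
- **(C2)** Let $i\le n$ and $\mathrm{args}(\tau_i)=(\sigma_1,\dots,\sigma_k)$. For all monotone $g_j\in\overline X_{\Delta\cdot\mathrm{args}(\sigma_j)}$, we have $\mathrm{app}_i(g_1,\dots,g_k)\in X_\Delta$.

All quantifiers here range over computable finite sets, so it is decidable whether a table is a certificate.

**Lemma 4.4 (soundness).** *If $X$ is a certificate, then $[\![B]\!]\in\overline X_\Delta$ for every $\Delta$ and every normal form $B$ over $\Delta$.*

*Proof.* We use induction on the size of $B$, for all $\Delta$ at once. Let $\pi:\Delta\to\Delta'$ with $|\Delta'|\le K$. We must show that $[\![B^\pi]\!]\in X_{\Delta'}$.

Write $B^\pi$ in one of the shapes (2). Its subterms $B_j$ are smaller than $B$, so their denotations belong to $\overline X$. In the first shape they lie in $\overline X_{\Delta'}\subseteq X_{\Delta'}$, and (C1) applies. In the second shape they are monotone, and (C2) applies. ∎

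Now consider the family of dominated functions:

$$C_\Delta=\{f:\mathrm{Env}(\Delta)\to A\mid f\le[\![B]\!]\text{ pointwise, for some normal form }B\text{ over }\Delta\}.$$

**Lemma 4.5.** *The family $C$ is closed.*

*Proof.* If $f\le[\![B]\!]$, then $f^\pi\le[\![B^\pi]\!]$. If $f_j\le[\![B_j]\!]$ for $j=1,2,3$, then (1) and the monotonicity of $t$ give

$$m(f_1,f_2,f_3)\le t(f_1,f_2,f_3)\le t([\![B_1]\!],[\![B_2]\!],[\![B_3]\!]).$$

The right-hand side is the denotation of a term of type $o$ over $\Delta$, hence of its normal form. ∎

**Lemma 4.6 (completeness).** *For all sufficiently large $K$, the table $C|_K$ is a certificate.*

*Proof.* By Lemmas 4.3 and 4.5, we may assume that $\overline{C|_K}=C$.

For (C1), if $f_j\le[\![B_j]\!]$ for all $j$, then $\mathit{op}(f_1,\dots,f_k)\le[\![\mathit{op}\,B_1\cdots B_k]\!]$, because $\mathit{op}$ is monotone.

For (C2), let the $g_j$ be monotone members of $\overline{C|_K}=C$, and choose $B_j$ with $g_j\le[\![B_j]\!]$. For each $\rho\in\mathrm{Env}(\Delta)$, the function $g_j(\rho,-)$ belongs to $D_{\sigma_j}$ and lies below $[\![\lambda\vec y_j.B_j]\!](\rho)$. Since $\rho_i$ is monotone,

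$$\mathrm{app}_i(g_1,\dots,g_k)\le[\![x_i\,(\lambda\vec y_1.B_1)\cdots(\lambda\vec y_k.B_k)]\!].$$

Thus $\mathrm{app}_i(g_1,\dots,g_k)\in C_\Delta$. ∎

*Proof of Theorem 4.2.* Let $\Delta_0=\mathrm{args}(\sigma)$. Enumerate the triples $(K,X,\mathcal B)$ in which $K\ge|\Delta_0|$, $X$ is a $K$-table, and $\mathcal B$ is a finite set of normal forms over $\Delta_0$. Stop at the first triple such that

- $X$ is a certificate, and
- every member of $X_{\Delta_0}$ lies below $[\![B]\!]$ for some $B\in\mathcal B$.

Both conditions are decidable. Output $\{\lambda\vec x.B\mid B\in\mathcal B\}$.

The search stops. Indeed, Lemma 4.6 provides a certificate $C|_K$, and each of the finitely many members of $C_{\Delta_0}$ lies below the denotation of a normal form.

The output is a cover. Every closed term of type $\sigma$ is $\beta\eta$-equal to $\lambda\vec x.B'$ for a normal form $B'$ over $\Delta_0$. By Lemma 4.4, $[\![B']\!]\in\overline X_{\Delta_0}\subseteq X_{\Delta_0}$. Hence $[\![B']\!]\le[\![B]\!]$ for some $B\in\mathcal B$. ∎

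### 4.3 From Traces to Ordered Algebras

Let $H$ be a monoid with a partial order for which multiplication is monotone, and let $h:\Lambda^*\to H$ be a homomorphism. Order $A=H\times\mathbb B$ by

$$(s,b)\le(s',b')\iff s\le s'\text{ and }b=b'.$$

Write $s\cdot(s',b)=(ss',b)$. Interpret $\mathtt{tt}$ as $(1,\mathtt{tt})$, $\mathtt{ff}$ as $(1,\mathtt{ff})$, and the conditional by

$$\mathrm{cond}((s,\mathtt{tt}),p,q)=s\cdot p,\qquad \mathrm{cond}((s,\mathtt{ff}),p,q)=s\cdot q.$$

These three operations are monotone. They define an ordered algebra $\mathbb A_H$, whose closed terms are the clients, up to $\eta$-expansion of the conditional. To interpret programs, we also put $[\![\ell;M]\!]=h(\ell)\cdot[\![M]\!]$. This operation is monotone too, so every program of type $\sigma$ denotes an element of $D_\sigma$.

**Lemma 4.7.** *For every closed term $P:o$, we have $[\![P]\!]=(h(\mathrm{tr}(P)),\mathrm{val}(P))$.*

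*Proof.* Unlabelled reduction steps preserve denotations. An evaluation context whose hole has type $o$ consists of nested tests of conditionals. Since $\mathrm{cond}(s\cdot r,p,q)=s\cdot\mathrm{cond}(r,p,q)$, it follows that $[\![E[\ell;M]]\!]=h(\ell)\cdot[\![E[M]]\!]$. The claim follows by induction on the length of the evaluation. ∎

Now let $L$ be regular. Define $v\le_Lv'$ to mean that $uvw\in L$ implies $uv'w\in L$ for all words $u,w$. This preorder is compatible with concatenation. Its quotient is the ordered syntactic monoid $H$ of $L$, which is finite and computable from an automaton. Let $h:\Lambda^*\to H$ be the quotient map.

**Lemma 4.8.** *If $L$ is regular and open, then $\mathbb A_H$ has a lax Mal'cev term.*

*Proof.* Choose $e\ge1$ such that $s^e$ is idempotent for every $s\in H$.

We first show that $1\le s^e$. Let $s=h(v)$ and suppose that $uw\in L$. Openness, applied to the word $v^e$, gives $uv^{en}w\in L$ for some $n\ge1$. As $h(v^{en})=h(v^e)$, we get $uv^ew\in L$. Thus $1\le s^e=s^{2e}$.

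Define exclusive or by

$$P\oplus Q=\mathtt{if}\ P\ \mathtt{then}\ (\mathtt{if}\ Q\ \mathtt{then}\ \mathtt{ff}\ \mathtt{else}\ \mathtt{tt})\ \mathtt{else}\ Q.$$

It maps $(s,b)$ and $(s',b')$ to $(ss',b\oplus b')$. Take the term

$$\lambda xyz.\ x\oplus\underbrace{y\oplus\dots\oplus y}_{2e-1}\oplus z,$$

and let $t$ be its denotation. For $x=(s,b)$ and $y=(r,c)$ we obtain

$$t(x,y,y)=(s\,r^{2e},b)\ge x,\qquad t(y,y,x)=(r^{2e}s,b)\ge x.\qquad∎$$

*Proof of Theorem 4.1.* By Lemma 4.8 and Theorem 4.2, we can compute a cover $\mathcal N_\sigma$ in $\mathbb A_H$ for every type $\sigma$.

Suppose that $\mathrm{tr}(M\vec N)\in L$. Choose $N_i'\in\mathcal N_{\sigma_i}$ with $[\![N_i]\!]\le[\![N_i']\!]$. Since $[\![M]\!]$ is monotone, Lemma 4.7 gives $\mathrm{tr}(M\vec N)\le_L\mathrm{tr}(M\vec N')$. Hence $\mathrm{tr}(M\vec N')\in L$. ∎

To decide $\mathrm{Reach}(L)$, it now suffices to run the program on finitely many tuples of clients.

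**Corollary 4.9.** *Functional reachability is decidable for finitary PCF without recursion and divergence.*

### 4.4 Extensions

#### 4.4.1 Explicit Clients for Reachability

The search in Theorem 4.2 comes with no time bound. For plain reachability we can write down a cover directly.

Use the poset $A=\{\mathtt{tt},\mathtt{ff},\star\}$, in which $\star$ lies above the two incomparable Booleans. A conditional returns $\star$ when its test is $\star$, and otherwise selects a branch. Interpret $\alpha;M$ as $\star$, and ignore the other labels. These operations are monotone. As in Lemma 4.7, a closed term of type $o$ denotes $\star$ exactly when its trace contains $\alpha$.

Let $S_o=\mathbb B$, and let $S_{\sigma\to\tau}$ be the set of all functions from $S_\sigma$ to $S_\tau$. For $\varphi\in S_\sigma$ we define a client $G_\varphi:\sigma$ by induction on $\sigma$. Let $\mathrm{args}(\sigma)=(\sigma_1,\dots,\sigma_n)$. On arguments $x_1,\dots,x_n$, the client $G_\varphi$ evaluates all the *queries*

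$$x_i\,G_{\psi_1}\cdots G_{\psi_k},$$

where $i\le n$, $\mathrm{args}(\sigma_i)=(\tau_1,\dots,\tau_k)$ and $\psi_j\in S_{\tau_j}$. The answers form tables $\theta_i\in S_{\sigma_i}$, and the client returns $\varphi(\theta_1,\dots,\theta_n)$. Its body is a finite tree of conditionals.

**Theorem 4.10.** *The clients $G_\varphi$, for $\varphi\in S_\sigma$, form a cover of $\sigma$ in this model. Consequently, functional reachability is decidable in time bounded by a tower of exponentials of height linear in the input size.*

*Proof.* Let $R_\sigma\subseteq D_\sigma\times S_\sigma$ be the logical relation generated by $R_o=\{(\mathtt{tt},\mathtt{tt}),(\mathtt{ff},\mathtt{ff})\}$. The Booleans and the conditional preserve it. Hence every client's denotation is related to its set-theoretic denotation. We prove three claims by simultaneous induction on $\sigma$:

- **(a)** $[\![G_\varphi]\!]\mathrel R\varphi$.
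- **(b)** If $f\mathrel R\varphi$, then $f\le[\![G_\varphi]\!]$.
- **(c)** If $f\in D_\sigma$ and $f([\![G_{\psi_1}]\!],\dots,[\![G_{\psi_n}]\!])=\varphi(\vec\psi)$ for all $\vec\psi$, then $f\mathrel R\varphi$.

For (a), let $x_i\mathrel R\theta_i$ for all $i$. By (a) at smaller types, the queries to $x_i$ return the table $\theta_i$. So $G_\varphi$ returns $\varphi(\vec\theta)$.

For (b), take any arguments $\vec x$. If some query has value $\star$, then $[\![G_\varphi]\!](\vec x)=\star\ge f(\vec x)$. Otherwise the queries produce tables $\theta_i$, and (c) at smaller types gives $x_i\mathrel R\theta_i$. Then $f(\vec x)=\varphi(\vec\theta)=[\![G_\varphi]\!](\vec x)$.

For (c), let $x_i\mathrel R\psi_i$ for all $i$. By (b) at smaller types, $x_i\le[\![G_{\psi_i}]\!]$, so $f(\vec x)\le\varphi(\vec\psi)$. The Booleans are minimal in $A$, so equality holds.

Claim (b) gives the cover. To decide reachability, compute $[\![M]\!]([\![G_{\varphi_1}]\!],\dots,[\![G_{\varphi_n}]\!])$ for all $\vec\varphi$ and look for $\star$. All the domains and tables involved have size within the stated bound. ∎

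No elementary bound is possible. Deciding whether a closed pure $\lambda$-term $P:o\to o\to o$ equals $\lambda xy.x$ is not elementary [11, 19], and this holds exactly when $P\,(\alpha;\mathtt{tt})\,\mathtt{tt}$ visits $\alpha$.

#### 4.4.2 Terminating Recursive Programs

Allow fixed-point combinators $\mathbf Y_\sigma$ in programs, keeping clients as before. Call a program *total* if it terminates on every tuple of clients.

**Corollary 4.11.** *It is decidable whether a recursive program is total. For every open regular $L$, the problem $\mathrm{Reach}(L)$ is decidable on total recursive programs.*

*Proof.* Let $H$ be the syntactic monoid of $L$, or the trivial monoid if only totality is asked for. Interpret programs in the Scott model over the flat domain $(H\times\mathbb B)_\bot$. Use the operations of Section 4.3, extended by $s\cdot\bot=\bot$ and $\mathrm{cond}(\bot,p,q)=\bot$. By the usual adequacy argument [15], a closed term $P:o$ denotes $\bot$ if it diverges, and $(h(\mathrm{tr}(P)),\mathrm{val}(P))$ otherwise.

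All domains are finite. So $\mathbf Y_\sigma$ has the same denotation as $\lambda f.f^k(\lambda\vec x.\Omega)$, where $k$ is the size of the domain of $\sigma$. Make this replacement throughout $M$, and then replace $\Omega$ by $\omega;\mathtt{tt}$ for a fresh label $\omega$. Call the result $M_1$.

The term $M\vec N$ diverges exactly when $M_1\vec N$ visits $\omega$. Totality is thus decidable by Corollary 4.9. If $M$ is total, then $\omega$ is never visited and can be erased. The traces of $M\vec N$ and $M_1\vec N$ then have the same image under $h$, so it suffices to apply Theorem 4.1 to $M_1$. ∎

#### 4.4.3 Definability in Full Type Hierarchies

When the order on $A$ is equality, the sets $D_\sigma$ form the full type hierarchy over $A$, and a cover lists all definable elements. Theorem 4.2 therefore specializes as follows.

**Corollary 4.12.** *Let $\mathbb A$ be a finite algebra with a term operation satisfying $t(x,y,y)=x=t(y,y,x)$. It is decidable whether an element of the full type hierarchy over $A$ is the denotation of a closed $\lambda$-term with constants for the operations of $\mathbb A$.*

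This applies to every finite group and every finite ring. Without constants, definability in full finite hierarchies is undecidable [10].

## 5 Related Work

**On reachability for higher-order programs.** The closest work is that of Ong and Tzevelekos [13]. Besides their undecidability results, they obtained decidability when contexts are built from a fixed finite set of variable names. We place no such restriction on clients. Theorem 3.2 is a routine adaptation of their use of Loader's theorem, and the new part of the classification is its positive half. Higher-order model checking [12] allows unrestricted recursion, but concerns one closed program and does not quantify over functional clients.

**On definability in finite models.** Loader proved undecidability for finitary PCF [9] and for the pure $\lambda$-calculus [10]. Positive results are known at low orders [18] and for PCF with a single value [8]. Theorem 4.2 applies at all orders and to any finite base set, and instead imposes a condition on the constants. Jung and Tiuryn [7] characterize definability by Kripke logical relations of varying arity. Our certificates are finite descriptions of invariants of a similar kind. The exhaustive clients of Section 4.4.1 follow the classical proof that all hereditarily finite functionals are definable from conditionals [5]. They are also related to Plotkin's study of totality in PCF [16].

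**On Mal'cev operations.** Describing a relation closed under a Mal'cev operation by its forks is due to Bulatov and Dalmau [4], and was generalized in [3]. Aichinger, Mayr and McKenzie [2] combined forks with Higman's lemma to show that finite Mal'cev algebras are finitely related. Aichinger and Mayr [1] extended the argument to families of functions between different sets. Appendix A is their argument. What we add is the passage from a lax Mal'cev term to a closed family, and the certificates that turn their non-effective finiteness theorem into an algorithm at higher types.

## 6 Conclusion

Functional reachability is decidable for finitary programs that cannot diverge. More generally, the existence of a client achieving a regular trace property is decidable exactly for the open properties, and for these a finite set of clients depending only on the type and the property suffices. We have given a time bound only for plain reachability. The complexity for other open properties, including parity conditions, remains to be determined.

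## Appendix A: Proof of Lemma 4.3

Let $\Sigma$ be the disjoint union of the finite sets $D_\tau$ for $\tau\in\mathcal T$. A word $a\in\Sigma^*$ determines a type environment $\Delta(a)$ and is an element of $\mathrm{Env}(\Delta(a))$.

Fix a linear order on each $D_\tau$, unrelated to its partial order. Let $<_{\mathrm{lex}}$ be the resulting lexicographic order on each $\mathrm{Env}(\Delta)$. For a family $C$, the set of *forks* at $a$ is

$$F_C(a)=\{(f(a),g(a))\mid f,g\in C_{\Delta(a)},\ f(c)=g(c)\text{ for all }c<_{\mathrm{lex}}a\}.$$

**Lemma A.1.** *If $C\subseteq C'$ are closed families and $F_C(a)=F_{C'}(a)$ for all $a$, then $C=C'$.*

*Proof.* Let $f\in C'_\Delta$. We show by induction along $<_{\mathrm{lex}}$ that, for each $a\in\mathrm{Env}(\Delta)$, some $g\in C_\Delta$ agrees with $f$ up to and including $a$.

For the least $a$, we have $(f(a),f(a))\in F_{C'}(a)=F_C(a)$, which provides $g$.

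For a later $a$, let $g\in C_\Delta$ agree with $f$ before $a$. Then $(g(a),f(a))\in F_{C'}(a)=F_C(a)$. So there are $p,q\in C_\Delta$ that agree before $a$, with $p(a)=g(a)$ and $q(a)=f(a)$. By (1), the function $m(g,p,q)\in C_\Delta$ equals $g$, and hence $f$, before $a$. It also equals $f$ at $a$.

Taking the greatest $a$ gives $f\in C_\Delta$. ∎

Write $a\preceq b$ if there is a strictly increasing map $\iota$ from the positions of $a$ to those of $b$ such that

- $b_{\iota(i)}=a_i$ for every $i$, and
- the image of $\iota$ contains the first occurrence of every letter of $b$.

Such a map sends first occurrences to first occurrences, so $\preceq$ is a partial order.

**Lemma A.2.** *Every $U\subseteq\Sigma^*$ has a finite subset $U_0$ such that each $b\in U$ satisfies $a\preceq b$ for some $a\in U_0$.*

*Proof.* A strictly smaller word is shorter, so every member of $U$ lies above a minimal one. It remains to exclude an infinite antichain.

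In an infinite set of words, infinitely many use the same set of letters. In each of these, mark the first occurrence of each letter. By Higman's lemma [6], one marked word is a subsequence of another. Since the two words use the same letters, the embedding covers every marked position of the larger word. The two words are therefore related by $\preceq$. ∎

**Lemma A.3.** *If $C$ is closed and $a\preceq b$, then $F_C(b)\subseteq F_C(a)$.*

*Proof.* Let $\iota$ witness $a\preceq b$. Define a renaming $\pi:\Delta(b)\to\Delta(a)$ as follows. Put $\pi(\iota(i))=i$. For $j$ outside the image of $\iota$, let $\pi(j)$ be the position $i$ such that $\iota(i)$ is the first occurrence of the letter $b_j$. Then $a\circ\pi=b$, and $\iota(\pi(j))\le j$ for all $j$.

Suppose that $c<_{\mathrm{lex}}a$, with first difference at position $i$. For $j<\iota(i)$ we have $\pi(j)<i$, so $c\circ\pi$ and $b$ agree at $j$. At position $\iota(i)$ their letters are $c_i$ and $a_i$. Hence $c\circ\pi<_{\mathrm{lex}}b$.

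Consequently, if $f,g\in C_{\Delta(b)}$ agree before $b$, then $f^\pi,g^\pi\in C_{\Delta(a)}$ agree before $a$. Their values at $a$ are $f(b)$ and $g(b)$. ∎

*Proof of Lemma 4.3.* For each pair $r\in A^2$, apply Lemma A.2 to $U_r=\{a\mid r\notin F_C(a)\}$. Let $K$ be at least the length of every word in the resulting finite sets, and put $C'=\overline{C|_K}$.

The family $C'$ is closed under renamings because renamings compose. It is closed under $m$ because renaming commutes with pointwise operations and $C$ is closed under $m$. Since $C$ is closed under renamings, $C\subseteq C'$. Moreover $C'_\Delta=C_\Delta$ whenever $|\Delta|\le K$.

Clearly $F_C(b)\subseteq F_{C'}(b)$ for all $b$. Conversely, suppose that $r\notin F_C(b)$. By the choice of $K$, there is $a\preceq b$ of length at most $K$ with $r\notin F_C(a)$. The families $C$ and $C'$ agree on $\Delta(a)$, so $r\notin F_{C'}(a)$. Lemma A.3 then gives $r\notin F_{C'}(b)$.

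Thus $C$ and $C'$ have the same forks, and $C=C'$ by Lemma A.1. ∎
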